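# The second eigenvalue of the sphere by a hairy ball argument

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Kim's sharp bound for the second nonzero Laplace eigenvalue of conformally round metrics on $S^m$, $m\ge 2$. An explicit formula folds $S^m$ into every equator of a larger sphere of even dimension. The orthogonality conditions then follow from straight-line homotopies, as in the hairy ball theorem. The proof uses neither a center of mass theorem nor a degree theorem for maps with reflection symmetry.

## 1. Introduction

Let $0=\lambda_0(g)<\lambda_1(g)\le\lambda_2(g)\le\cdots$ be the Laplace eigenvalues of a Riemannian metric $g$ on $S^m$. Let $\sigma_m$ be the volume of the unit $m$-sphere.

**Theorem** (Kim [K1]). *If $m\ge2$ and $g$ is conformally equivalent to the round metric on $S^m$, then*
$$
\lambda_2(g)\operatorname{Vol}(S^m,g)^{2/m}<m\,(2\sigma_m)^{2/m}.
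$$
*In particular, by uniformization, $\lambda_2(g)\operatorname{Vol}(S^2,g)<16\pi$ for every metric on $S^2$.*

The constant is the value for two disjoint equal round spheres, and it is optimal by Colbois and El Soufi [CE]. The case $m=2$ is due to Nadirashvili [N], with another proof by Petrides [P]. Girouard, Nadirashvili and Polterovich [GNP] conjectured the general case. They proved it with a larger constant for odd $m$, and Petrides [P] extended their bound to all $m$.

### Previous proofs

The difficulty is to find a sphere-valued trial map orthogonal both to the constants and to a first eigenfunction. Existing proofs fold the sphere across the boundary of a cap and then apply a Möbius transformation. They select the parameters in one of two ways. Write $R_p$ for the reflection in $p^\perp$.

* **The two-step argument** [K1, EG] first uses the existence, uniqueness and continuous dependence of the conformal center of mass [L, Corollary 5]. It then uses Petrides' theorem that a continuous map $\phi:S^m\to S^m$ with $\phi(-p)=R_p\phi(p)$ has nonzero degree [P, Claim 3], [FL, Theorem 2.1].

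* **The one-step argument** of Karpukhin and Stern [KS, Lemma 4.2] avoids the center of mass. It needs instead a degree theorem for self-maps of $S^{2m+1}$ with a symmetry of the form $\phi(R_ba,-b)=(R_b\times R_b)\phi(a,b)$. That theorem is proved with the Lefschetz–Hopf theorem in [KS], and by inductive equivariant extension in [K2].

Both routes also require checking the reflection symmetry of the trial maps and identifying the limit as the cap degenerates. Bucur, Martinet and Nahon [BMN] give another one-step argument, for a related Neumann problem. Recent applications of folding, such as [Pi, V], still rest on one of the two degree theorems above.

### What is new

The inequality is Kim's; our contribution is the proof. We place $S^m$ as a small sphere inside a sphere $S$ of even dimension. For each $q\in S$, formula (3) below folds $S^m$ into the equator $S\cap q^\perp$. The obstruction to orthogonality is then automatically tangent to $S$ at $q$, and the usual proof of the hairy ball theorem makes it vanish.

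This removes the center of mass theorem, both degree theorems, and the symmetry identities. The parameter space is compact from the start, and one argument covers every $m$. Beyond basic integration theory, we use only three textbook facts.

1. If $f$ is a $\lambda_1$-eigenfunction, then $\lambda_2\int h^2\le\int|dh|^2$ for every Lipschitz function $h$ orthogonal in $L^2$ to $1$ and $f$.
2. A Euclidean inversion is conformal, and it maps round spheres that miss its center to round spheres.
3. An orthogonal map of determinant $-1$ is not homotopic to the identity as a self-map of the unit sphere [M, §5].

Several ideas are inherited. Möbius normalization is due to Hersch [H], and folding to [N, GNP]. The fact that a favorable parity makes the topology easier is already visible in [GNP]. We follow [KS, K2] in leaving the Möbius parameter free and collapsing the parameter space to a sphere. The final energy estimate is that of Li and Yau [LY] and El Soufi and Ilias [EI], applied to two caps as in [K1].

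## 2. Proof of the theorem

Fix an **odd** integer $N\ge m+2$. Let $B$ be the closed unit ball of $\mathbb R^N$, and let $S=\partial B$. Regard $S^m$ as the unit sphere in the first $m+1$ coordinates, and set
$$
\Sigma=\Big\{\tfrac1{\sqrt2}(x+e_N):x\in S^m\Big\}\subset S,\qquad c=\sqrt2\,e_N .
$$
Then
$$
y\cdot(c-y)=0\quad\text{and}\quad |c-y|=1\qquad\text{for all }y\in\Sigma. \tag{1}
$$

We regard $g$ as a metric on $\Sigma$ conformal to the induced metric. Rescale it so that its volume measure $\mu$ has total mass $1$. Let $f$ be a $\lambda_1(g)$-eigenfunction, so that $\int f\,d\mu=0$.

### Step 1. Chord maps

For $a\in\mathbb R^N$ and $y\in S\setminus\{a\}$, the line through $y$ and $a$ meets $S$ again at
$$
I_a(y)=y-2\,\frac{y\cdot(a-y)}{|a-y|^2}\,(a-y)=a+\frac{1-|a|^2}{|a-y|^2}\,(a-y). \tag{2}
$$
The first expression is a reflection of $y$, so it lies in $S$. It equals the second because $|a|^2=1+2y\cdot(a-y)+|a-y|^2$.

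If $|a|\ne1$, the second expression is an inversion centered at $a\notin S$, followed by a similarity. Thus $I_a$ is a Möbius transformation of $S$: it is a conformal diffeomorphism taking round $m$-spheres to round $m$-spheres.

If $|a|=1$, then $I_a$ is the constant $a$. In this case we also set $I_a(a)=a$.

### Step 2. Folding $\Sigma$ into an arbitrary equator

For $q\in S$, define $G_q:\Sigma\to S$ by
$$
G_q(y)=\begin{cases} I_{c+q}(y), & y\cdot q\ge0,\\[2pt] I_{c-q}(y), & y\cdot q\le0.\end{cases} \tag{3}
$$

**Lemma 1.** *The map $G_q$ is well defined, and $G_q(y)\cdot q=0$ for all $y\in\Sigma$. Moreover, $\Sigma$ is the union of two proper closed caps, on each of which $G_q$ agrees with a Möbius transformation of $S$. In particular, $G_q$ is Lipschitz and at most two-to-one.*

*Proof.* Let $y\in\Sigma$ and $w=c+q-y$. By (1) we have $y\cdot w=y\cdot q$ and $|w-q|=1$. The latter says that $|w|^2=2w\cdot q$. If $w\neq0$, then (2) becomes
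$$
I_{c+q}(y)=y-\frac{y\cdot q}{w\cdot q}\,w .
$$
This point is orthogonal to $q$, and it equals $y$ when $y\cdot q=0$. Both conclusions also hold if $w=0$, since then $y\cdot q=0$ and $I_{c+q}(y)=y$. The same reasoning applies to $-q$, which proves the first sentence.

If $y\cdot q>0$ for some $y\in\Sigma$, then $|c+q|\ge y\cdot(c+q)>1$, so $I_{c+q}$ is a Möbius transformation. The same holds with $-q$ in place of $q$. So if $y\cdot q$ takes both signs on $\Sigma$, the two caps in (3) have the required property.

Otherwise $G_q$ agrees on all of $\Sigma$ with a single Möbius transformation: $I_{c+q}$, or $I_{c-q}$, or the identity when $y\cdot q\equiv0$. Then any two opposite hemispheres of $\Sigma$ will do. $\square$

### Step 3. Orthogonality

For $(a,q)\in B\times S$, put $u_{a,q}=I_a\circ G_q:\Sigma\to S$. Define vectors in $\mathbb R^N$ by
$$
X(a,q)=\int_\Sigma u_{a,q}\,d\mu,\qquad Y(a,q)=\int_\Sigma u_{a,q}\,f\,d\mu .
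$$

**Lemma 2.** *There is a pair $(a,q)$ with $|a|<1$ and $X(a,q)=Y(a,q)=0$.*

*Proof.* For fixed $y$, the value $u_{a,q}(y)$ is continuous in $(a,q)$ at $(a_0,q_0)$, provided that $y\ne c\pm q_0$ and $G_{q_0}(y)\ne a_0$. This excludes at most four points $y$. Since $|u_{a,q}|=1$, dominated convergence shows that $X$ and $Y$ are continuous on $B\times S$. They have two further properties.

**(i)** *If $|a|=1$, then $X=a$ and $Y=0$.* Indeed, $u_{a,q}\equiv a$.

**(ii)** *If $X=0$, then $|a|<1$ and $Y\cdot q=0$.* The first claim follows from (i). Since $G_q\cdot q=0$, formula (2) gives
$$
u_{a,q}\cdot q=(a\cdot q)\left(1+\frac{1-|a|^2}{|a-G_q|^2}\right). \tag{4}
$$
The second factor is positive, so $X\cdot q=0$ forces $a\cdot q=0$. Then $u_{a,q}\cdot q\equiv0$, and hence $Y\cdot q=0$.

Suppose that $(X,Y)$ never vanishes. The map
$$
(a,q)\longmapsto(a,b),\qquad b=\sqrt{1-|a|^2}\;q,
$$
sends the compact space $B\times S$ continuously onto $S^{2N-1}$. It identifies only pairs $(a,q)$ and $(a,q')$ with $|a|=1$. By (i), $(X,Y)$ therefore descends to a continuous map $S^{2N-1}\to\mathbb R^{2N}\setminus\{0\}$.

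For either choice of sign, consider the straight-line homotopies
$$
(X,Y)\ \rightsquigarrow\ (X,\pm b)\ \rightsquigarrow\ (a,\pm b).
$$
The first avoids $0$: where $X=0$, we have $Y\ne0$ by assumption, and $b$ is nonzero and orthogonal to $Y$ by (ii). The second avoids $0$: where $b=0$, we have $X=a\ne0$ by (i).

After dividing by the norm, we conclude that the identity of $S^{2N-1}$ is homotopic to $(a,b)\mapsto(a,-b)$. This map has determinant $(-1)^N=-1$, a contradiction. So $(X,Y)$ has a zero, and $|a|<1$ there by (ii). $\square$

### Step 4. The Rayleigh quotient

Let $u=u_{a,q}$, with $(a,q)$ as in Lemma 2. Since $|a|<1$, Lemma 1 gives two proper closed caps $C_1,C_2$ covering $\Sigma$, on which $u$ agrees with Möbius transformations $\phi_1,\phi_2$ of $S$.

Each $\phi_i$ embeds $(\Sigma,g)$ conformally in $S$. If $\rho_i$ is its scale factor, then $|d\phi_i|_g^2=m\rho_i^2$ and its Jacobian is $\rho_i^m$. The image $\phi_i(\Sigma)$ is a round $m$-sphere in $S$, so its radius is at most $1$. Since $\phi_i(C_i)$ is a proper closed subset of this sphere,
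$$
\int_{C_i}|du|_g^m\,d\mu=m^{m/2}\operatorname{Vol}\big(\phi_i(C_i)\big)<m^{m/2}\sigma_m,\qquad i=1,2 .
$$

The $N$ components of $u$ are Lipschitz and orthogonal to $1$ and $f$, and their squares sum to $1$. Add their Rayleigh inequalities and apply Hölder's inequality, using $m\ge 2$ and $\mu(\Sigma)=1$:
$$
\lambda_2(g)\le\int_\Sigma|du|_g^2\,d\mu\le\left(\int_\Sigma|du|_g^m\,d\mu\right)^{2/m}<\big(2m^{m/2}\sigma_m\big)^{2/m}=m\,(2\sigma_m)^{2/m}.
$$
This proves the theorem. $\blacksquare$

## 3. Two remarks

Neither remark is needed for the proof above.

**The geometry of Lemma 2.** The set $D=\{(a,q)\in B\times S:a\cdot q=0\}$ is the unit tangent disc bundle of $S$. On $D$, both $X$ and $Y$ are orthogonal to $q$ by (4). Hence $\big(X-(a\cdot Y)q,\;Y\big)$ is a tangent vector field on $D$. By (i), it equals the outward normal $(a,0)$ on $\partial D$. Since $\chi(D)=\chi(S)=2$, the Poincaré–Hopf theorem [M, §6] gives another way to see that $X$ and $Y$ have a common zero.

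**Conformal volume.** The same proof recovers the bound of Eddaoudi and Girouard [EG], which for surfaces goes back to [KS]. Let $\psi:(M,g)\to S^n$ be a conformal immersion of a closed connected manifold of dimension $m\ge2$. Let $V(\psi)$ be the supremum of the volumes of the immersions $\gamma\circ\psi$, over all Möbius transformations $\gamma$ of $S^n$.

Take $\Sigma$ to be a copy of $S^n$, take $N\ge n+2$ odd, and use the trial maps $u_{a,q}\circ\psi$. The fibers of $\psi$ are finite, so Step 3 applies unchanged, with integrals over $M$. In Step 4, each $\phi_i|_\Sigma$ is a Möbius transformation of $S^n$ followed by a similarity of ratio at most $1$. So $\phi_i\circ\psi$ has volume at most $V(\psi)$. Integrating over $\psi^{-1}(C_1)$ and its complement, which cannot both have full measure, gives
$$
\lambda_2(M,g)\operatorname{Vol}(M,g)^{2/m}<m\,\big(2V(\psi)\big)^{2/m}.
$$
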